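\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[american]{babel}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title[Addition theorems in $\mathbb{F}_p$ via orders of vanishing]{Addition Theorems in $\mathbb{F}_p$\\ via orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{abstract}
We give a short proof of Balandraud's addition theorem: if $A\subset\F_p$ is disjoint from $-A$ and $0\leq\alpha\leq|A|$, then the sums of at least $\alpha$ distinct elements of $A$ take at least
\[\min\left\{p,\frac{|A|(|A|+1)}{2}-\frac{\alpha(\alpha+1)}{2}+1\right\}\]
values.

The proof rests on the fact that a combination of truncated exponentials $e^{ct}$ which vanishes to order $n$ involves more than $n$ residues $c$. A product of such combinations gives the Cauchy-Davenport theorem, a Wronskian gives the Dias da Silva-Hamidoune theorem, and a Pfaffian gives the bound above. The Combinatorial Nullstellensatz is not used.
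\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $[u,v]$ is an interval of integers. The oldest lower bound in additive number theory modulo $p$ concerns the sumset $A+B=\{a+b\mid a\in A,\ b\in B\}$.

\begin{theo}[Cauchy-Davenport \cite{Ca,Da}]
Any two non-empty sets $A,B\subset\F_p$ satisfy
\[|A+B|\geq\min\{p,|A|+|B|-1\}.\]
\end{theo}

Erd\H os and Heilbronn asked for the corresponding bound when the two summands are distinct elements of one set. The answer came for any number of summands. Write $h^\wedge A$ for the set of sums of $h$ distinct elements of $A$, with $0^\wedge A=\{0\}$.

\begin{theo}[Dias da Silva-Hamidoune \cite{DH}]
If $A\subset\F_p$ and $h\in[0,|A|]$, then
\[|h^\wedge A|\geq\min\{p,h(|A|-h)+1\}.\]
\end{theo}

The original proof uses exterior powers. Alon, Nathanson and Ruzsa \cite{ANR} found another one by the polynomial method, which Alon later formalized as the Combinatorial Nullstellensatz \cite{Al}. Balandraud applied that method to sums whose number of terms is allowed to vary.

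\begin{defi}
For $A\subset\F_p$ and $\alpha\in[0,|A|]$, put
\[\Sigma_\alpha(A)=\bigcup_{k=\alpha}^{|A|}k^\wedge A,\qquad \Sigma^\alpha(A)=\bigcup_{k=0}^{|A|-\alpha}k^\wedge A.\]
\end{defi}

Passing from a subset of $A$ to its complement shows that these two sets have the same cardinality. Our purpose is a simpler proof of the following theorem.

\begin{theo}[Balandraud \cite{Ba2}]\label{Main}
If $A\subset\F_p$ satisfies $A\cap(-A)=\emptyset$ and $\alpha\in[0,|A|]$, then
\[|\Sigma_\alpha(A)|=|\Sigma^\alpha(A)|\geq\min\left\{p,\frac{|A|(|A|+1)}{2}-\frac{\alpha(\alpha+1)}{2}+1\right\}.\]
\end{theo}

Equality holds for $A=[1,d]$ with $2d<p$. The earlier proofs known to us are the following.

\begin{itemize}
\item The cases $\alpha\in\{0,1\}$ were obtained in \cite{Ba1}, by evaluating binomial determinants.
\item The case $\alpha=0$, $p>|A|(|A|+1)/2$ also follows from the signed Erd\H os-Heilbronn theorem that Feh\'er and Nagy \cite{FN} prove with equivariant cohomology.
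\item The full statement is proved in \cite{Ba2}. There the Nullstellensatz is applied to a product of three families of linear forms, on a grid whose $|A|$ sides have graded sizes. The construction is then repeated for an arithmetic progression, where the coefficient formula of \cite{KP,Las} has a single non-zero term. When the minimum is $p$, a preliminary reduction and an adjustment of the grid are needed.
\end{itemize}

The proof below needs no grid and no second construction, and it treats both values of the minimum at once. It consists in writing down one Pfaffian and expanding it in two ways. The only evaluations required are Vandermonde's determinant and Schur's Pfaffian.

Section \ref{Method} presents the method, which is a single lemma, and illustrates it on the two classical theorems. Section \ref{Proof} proves Theorem \ref{Main}; from Section \ref{Method} it uses only the lemma. Section \ref{Even} records a by-product. The annex contains the short proof of Schur's identity.

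\section{The Cauchy-Davenport and Dias da Silva-Hamidoune theorems by orders of vanishing}\label{Method}

\subsection{The method}

We work in the ring $R=\F_p[t]/(t^p)$. For $n\in[0,p-1]$, we write $f=ut^n+\cdots$ when $f-ut^n$ is divisible by $t^{n+1}$. If moreover $u\in\F_p$ is non-zero, we say that $f$ has \emph{order} $n$.

\begin{defi}
For $c\in\F_p$, the truncated exponential $e_c\in R$ is
\[e_c=\sum_{k=0}^{p-1}\frac{c^k}{k!}\,t^k.\]
For $C\subset\F_p$, we let $E(C)$ be the $\F_p$-span of the $e_c$, $c\in C$.
\end{defi}

We have $e_0=1$, and $e_be_c=e_{b+c}$ by the binomial theorem.

\begin{lem}\label{Order}
Let $C\subset\F_p$ and $n\in[0,p-1]$. The space $E(C)$ contains an element of order $n$ if and only if $n<|C|$.
\end{lem}

\begin{proof}
The matrix $(c^k/k!)$, with $c\in C$ and $0\leq k<|C|$, is invertible by Vandermonde's formula. So the first $|C|$ coefficients of an element of $E(C)$ can be prescribed freely, and they all vanish only for the zero element.
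\end{proof}

The lemma is used in both directions. It supplies elements of prescribed orders in $E(A)$. We combine them into an element of order $n$ in $E(C)$, where $C$ is the set of sums under study, and the lemma then gives $|C|>n$.

This much is known. The map $x\mapsto e_1$ identifies the group algebra $\F_p[x]/(x^p-1)$ with $R$, and the lemma becomes the familiar bound on the multiplicity of the root $1$ of a sparse polynomial; see for instance \cite{Fr}. Petrov \cite{Pe} gives a group-algebra proof of the Cauchy-Davenport theorem, and Yang \cite{Ya} a linear-algebra proof for restricted sums of two terms. The next two proofs are included as models for Section \ref{Proof}, with no claim of novelty.

\subsection{A proof of the Cauchy-Davenport theorem}

\begin{proof}
Write $n=\min\{p-1,|A|+|B|-2\}$ as $k+l$, with $0\leq k<|A|$ and $0\leq l<|B|$. Take $f\in E(A)$ of order $k$ and $g\in E(B)$ of order $l$. Then $fg\in E(A+B)$ has order $n$, so $|A+B|>n$.
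\end{proof}

\subsection{A proof of the Dias da Silva-Hamidoune theorem}

\begin{proof}
Let $d=|A|$, $h\geq1$ and $n=\min\{p-1,h(d-h)\}$. Choose integers $0\leq k_1<\dots<k_h<d$ with sum $n+\binom h2$, and elements $f_i=t^{k_i}+\cdots$ of $E(A)$. Define a linear map $D$ on $E(A)$ by $De_a=ae_a$, and consider the Wronskian
\[W=\det\left(D^jf_i\right)_{1\leq i\leq h,\ 0\leq j<h}.\]

For $j\leq k_i$ we have $D^jf_i=k_i(k_i-1)\cdots(k_i-j+1)\,t^{k_i-j}+\cdots$. For $j>k_i$ this falling factorial is zero, and the terms of $W$ that use the entry $D^jf_i$ are divisible by $t^{n+1}$. Hence the coefficient of $t^n$ is the determinant of the falling factorials, and $W=\prod_{i<j}(k_j-k_i)\,t^n+\cdots$ has order $n$.

By linearity in the rows, $W$ is a combination of the determinants
\[\det(a_i^je_{a_i})=\prod_{i<j}(a_j-a_i)\,e_{a_1+\dots+a_h},\qquad a_i\in A.\]
So $W\in E(h^\wedge A)$, and $|h^\wedge A|>n$.
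\end{proof}

\section{Subsums with a bounded number of terms}\label{Proof}

The Wronskian forces distinct summands, but its derivatives lower the order by $\binom h2$. To avoid this loss we follow each differentiation by an integration, that is, we use a formal version of $\int_0^t(fg'-f'g)$.

\subsection{A bracket and a Pfaffian}

Define an alternating $\F_p$-bilinear map $R\times R\to R$ by
\[\langle t^k,t^l\rangle=\frac{l-k}{l+k}\,t^{k+l}\quad\text{if }0<k+l<p,\qquad \langle t^k,t^l\rangle=0\quad\text{otherwise}.\]
It acts on exponentials in almost the same way as on monomials:
\begin{equation}\label{Exp}
\langle e_b,e_c\rangle=\frac{c-b}{c+b}\,(e_{b+c}-1)\qquad\text{whenever }b+c\neq0.
\end{equation}
Indeed, neither side has a constant term, and for $0<s<p$ the coefficient of $t^s$ on the left is, by the binomial theorem,
\[\frac1s\sum_{k+l=s}(l-k)\frac{b^kc^l}{k!\,l!}=\frac{(c-b)(b+c)^{s-1}}{s!}.\]

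Recall that the Pfaffian of an alternating matrix $M$ of even size $m$, over a commutative ring, is
\[\Pf(M_{ij})=\sum_{\pi}\operatorname{sgn}(\pi)\prod_{\{i<j\}\in\pi}M_{ij},\]
where $\pi$ runs over the partitions of $[1,m]$ into pairs. It changes sign when two indices are exchanged, and it vanishes when two rows are equal. Schur's identity \cite{Sc}, reproved in the annex, states that in any field
\begin{equation}\label{Schur}
\Pf\left(\frac{x_j-x_i}{x_j+x_i}\right)=\prod_{1\leq i<j\leq m}\frac{x_j-x_i}{x_j+x_i},
\end{equation}
provided that $x_i+x_j\neq0$ for all $i<j$.

\subsection{A proof of Theorem \ref{Main}}

\begin{proof}
Put $d=|A|$, $B=A\cup\{0\}$ and
\[N=d+(d-1)+\dots+(\alpha+1),\qquad n=\min\{p-1,N\}.\]
The hypothesis on $A$ implies that $|B|=d+1$ and that two distinct elements of $B$ never have sum zero. We must show that $|\Sigma^\alpha(A)|>n$. Since $0\in\Sigma^\alpha(A)$, we may assume $n\geq1$.

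Take the terms $d,d-1,\dots$ until their sum reaches $n$, and decrease the last one if necessary. This gives
\[n=k_1+\dots+k_r,\qquad d\geq k_1>\dots>k_r\geq1,\qquad r\leq d-\alpha.\]
By Lemma \ref{Order}, there are elements $f_i=t^{k_i}+\cdots$ in $E(B)$. If $r$ is even, let $m=r$. If $r$ is odd, let $m=r+1$, $k_m=0$ and $f_m=e_0=1$. Define
\[F=\Pf\big(\langle f_i,f_j\rangle\big)_{1\leq i,j\leq m}.\]

\medskip
\emph{The element $F$ has order $n$.} For $i<j$ we have $0<k_i+k_j\leq n<p$, so
\[\langle f_i,f_j\rangle=\frac{k_j-k_i}{k_j+k_i}\,t^{k_i+k_j}+\cdots.\]
Each term of the Pfaffian uses each index exactly once. Therefore, by \eqref{Schur},
\[F=\Pf\left(\frac{k_j-k_i}{k_j+k_i}\right)t^n+\cdots=\left(\prod_{i<j}\frac{k_j-k_i}{k_j+k_i}\right)t^n+\cdots.\]
The product is non-zero, because the $k_i$ are distinct integers of $[0,p-1]$.

\medskip
\emph{The element $F$ lies in $E(\Sigma^\alpha(A))$.} The Pfaffian is linear in each $f_i$. Expanding $f_1,\dots,f_r$ into exponentials, we write $F$ as a linear combination of Pfaffians
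\[\Pf\big(\langle e_{b_i},e_{b_j}\rangle\big),\qquad b_1,\dots,b_m\in B,\]
in which at most $r$ of the $b_i$ are non-zero. Such a Pfaffian vanishes if two of the $b_i$ are equal. If they are all distinct, then $b_i+b_j\neq0$ for $i<j$, and by \eqref{Exp} each term is a scalar multiple of a product
\[\prod_{\{i,j\}\in\pi}(e_{b_i+b_j}-1).\]
The pairs of $\pi$ are disjoint, so this product is a combination of exponentials $e_s$ with $s=\sum_{i\in I}b_i$ and $I\subset[1,m]$. Each such $s$ is a sum of at most $r\leq d-\alpha$ distinct elements of $A$, and so belongs to $\Sigma^\alpha(A)$.

\medskip
Lemma \ref{Order} now gives $|\Sigma^\alpha(A)|>n$.
\end{proof}

\begin{rem}
In characteristic zero, Pfaffians with entries $\int(f_if_j'-f_i'f_j)$ are classical. They occur in de Bruijn's formula for the iterated integral of a determinant \cite{dB}, and in Hirota's soliton solutions of the BKP equation \cite{Hi}. The form of $F$ is borrowed from there. We have not seen it used for subsums.
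\end{rem}

\section{Subsums with an even number of terms}\label{Even}

The element $0$ of $B$ served only to allow an odd number of summands. Without it, the same proof gives the following statement.

\begin{theo}
Let $B\subset\F_p$ be a set in which no two distinct elements have sum zero, and let $h\in[0,|B|]$ be even. Then
\[\left|0^\wedge B\cup2^\wedge B\cup\dots\cup h^\wedge B\right|\geq\min\left\{p,\ h|B|-\frac{h(h+1)}{2}+1\right\}.\]
\end{theo}

\begin{proof}
The case $h=0$ is clear. Otherwise, follow the previous proof with $d=|B|-1$ and $N=d+(d-1)+\dots+(d-h+1)$, so that $r\leq h$. If $r$ is odd, take $f_m=e_b$ for any $b\in B$. Since $h$ is even, $m\leq h$. The sets $I$ that occur are unions of pairs, so each $s$ is a sum of an even number, at most $h$, of distinct elements of $B$.
\end{proof}

The constant term in \eqref{Exp} brings in subsums with few terms. For this reason the argument does not address the conjecture of \cite{Ba2} on subsums whose number of terms is bounded on both sides.

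\section*{Annex: Computation of Schur's Pfaffian}

For completeness, here is a standard proof of \eqref{Schur}.

\begin{prop}
For even $m\geq2$, the following identity holds in $\mathbb{Z}[x_1,\dots,x_m]$:
\[\prod_{i<j}(x_j+x_i)\cdot\Pf\left(\frac{x_j-x_i}{x_j+x_i}\right)=\prod_{i<j}(x_j-x_i).\]
\end{prop}

\begin{proof}
Call the two sides $P_m$ and $V_m$. The denominators cancel term by term, so $P_m$ is a homogeneous polynomial of degree $\binom m2$. It changes sign when two variables are exchanged. Hence $P_m=c_mV_m$ for a constant $c_m$, and $c_2=1$.

For $m\geq4$, set $x_1=-x_2$. Only the terms of $P_m$ in which $1$ is paired with $2$ survive. So $P_m$ and $V_m$ become $P_{m-2}(x_3,\dots,x_m)$ and $V_{m-2}(x_3,\dots,x_m)$, each multiplied by $2x_2\prod_{j\geq3}(x_j^2-x_2^2)$. Thus $c_m=c_{m-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.

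\bibitem{ANR} N. Alon, M.B. Nathanson, I.Z. Ruzsa, \emph{The polynomial method and restricted sums of congruence classes}, J. Number Theory \textbf{56} (1996), 404--417.

\bibitem{Ba1} \'E. Balandraud, \emph{An addition theorem and maximal zero-sum free sets in $\mathbb{Z}/p\mathbb{Z}$}, Israel J. Math. \textbf{188} (2012), 405--429.

\bibitem{Ba2} \'E. Balandraud, \emph{Addition theorems in $\mathbb{F}_p$ via the polynomial method}, arXiv:1702.06419 (2017).

\bibitem{dB} N.G. de Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. \textbf{19} (1955), 133--151.

\bibitem{Ca} A.-L. Cauchy, \emph{Recherches sur les nombres}, J. \'Ecole Polytech. \textbf{9} (1813), 99--116.

\bibitem{Da} H. Davenport, \emph{On the addition of residue classes}, J. Lond. Math. Soc. \textbf{10} (1935), 30--32.

\bibitem{DH} J.A. Dias da Silva, Y.O. Hamidoune, \emph{Cyclic spaces for Grassmann derivatives and additive theory}, Bull. Lond. Math. Soc. \textbf{26} (1994), 140--146.

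\bibitem{FN} L.M. Feh\'er, J. Nagy, \emph{Additive combinatorics using equivariant cohomology}, arXiv:1610.02539.

\bibitem{Fr} P.E. Frenkel, \emph{Simple proof of Chebotarev's theorem on roots of unity}, arXiv:math/0312398.

\bibitem{Hi} R. Hirota, \emph{Soliton solutions to the BKP equations. I. The Pfaffian technique}, J. Phys. Soc. Japan \textbf{58} (1989), 2285--2296.

\bibitem{KP} R.N. Karasev, F.V. Petrov, \emph{Partitions of nonzero elements of a finite field into pairs}, Israel J. Math. \textbf{192} (2012), 143--156.

\bibitem{Las} M. Laso\'n, \emph{A generalization of Combinatorial Nullstellensatz}, Electron. J. Combin. \textbf{17} (2010), N32.

\bibitem{Pe} F. Petrov, \emph{Combinatorial results implied by many zero divisors in a group ring}, arXiv:1606.03256.

\bibitem{Sc} I. Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. \textbf{139} (1911), 155--250.

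\bibitem{Ya} G. Yang, \emph{Linear algebraic method and the Erd\H os-Heilbronn conjecture}, arXiv:2605.19542 (2026).

\end{thebibliography}
\end{document}
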